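\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\KA}{\mathfrak{A}}
\newcommand{\KB}{\mathfrak{B}}
\newcommand{\s}{\mathrm{sp}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scs}{{\sigma\mathbf{c}\sigma}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof for a variant of Tingley's problem]
{A short proof for a variant of Tingley's problem on $L^p(\mu)$ and $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mu$ and $\nu$ be any two measures and let $1\leq p\leq\infty$.
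A theorem of Leung, Ng and Wong says that a metric preserving bijection between the
positive unit spheres of $L^p(\mu)$ and $L^p(\nu)$ is the restriction of a unique
isometric order isomorphism. We give a short elementary proof. The metric determines
the norm of each function over the support of any other, and these local norms
determine the relation $h\leq f+g$, hence the addition.

The same argument proves their theorem for $C(X)$. The Lamperti form and the
composition form of the bijection are then read off from its linear extension,
with no use of a Radon--Nikodym theorem.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Tingley}, Tingley asked if a surjective isometry between the unit spheres of
real Banach spaces must come from a linear one. The following version for ordered
spaces goes back to Peralta \cite{Peralta} and, for noncommutative $L^p$-spaces, to
Mori \cite{Mori}. Given an ordered Banach space $\CE$ which is spanned by its cone
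$\CE_+$, we call
$$\CE_+^\s:=\{f\in\CE_+ : \|f\|=1\}$$
its \emph{positive unit sphere}.

\begin{problem}\label{prob}
Suppose that a bijection $\Phi:\CE_+^\s\to\CF_+^\s$ is \emph{metric preserving}, that is,
$\|\Phi(f)-\Phi(g)\|=\|f-g\|$ for all $f$ and $g$. Must $\Phi$ be the restriction of a
positive linear isometry of $\CE$ onto $\CF$?
\end{problem}

The earlier answers closest to this paper, all affirmative, are these.
\begin{itemize}
\item Noncommutative $L^p$-spaces were treated for $p=1$ in
\cite[Theorem 5.11(a)]{Mori}, and for $p=2$ in \cite[Proposition 3.7]{LNW16}.
\item Leung, Ng and Wong \cite{LNW} settled the problem for $L^p(\mu)$, with
$p\in[1,\infty]$ and $\mu$ arbitrary, and for $C(X)$, with $X$ compact Hausdorff.
They also found the form of $\Phi$ in each case.
\item Ezumi, Lin and Miura \cite{ELM} passed from $C(X)$ to $C_0(X)$.
\end{itemize}
A solution of Tingley's original problem is announced in \cite{OpenAI}. As noted in
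\cite{Lin}, it does not directly answer Problem \ref{prob}, since $\Phi$ is not given
on the whole sphere. We do not use it.

The purpose of this paper is to give a simpler proof of the three theorems of
\cite{LNW}, in their full generality (Theorems \ref{thm:Lp}, \ref{thm:CX} and
\ref{thm:Linfty} below).

The proofs in \cite{LNW} and \cite{ELM} first construct a candidate operator out of the
nonlinear map $\Phi$, and then show that it agrees with $\Phi$. For $p<\infty$, the
candidate is made from an isomorphism of measure rings and a Radon--Nikodym derivative.
The extension is obtained for localizable measures, and the general case is assembled
from $\sigma$-finite pieces. For continuous functions there is a separate argument,
which builds a homeomorphism from inclusions and intersections of peak sets.

We need no candidate, because we prove additivity directly. Let $N_u(f)$ be the norm of
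the restriction of $f$ to the set $\{u>0\}$. For positive functions,
$$h\leq f+g \quad\Longleftrightarrow\quad N_u(h)\leq N_u(f)+N_u(g)\ \text{ for all }u.$$
Hence a bijection preserving the numbers $N_u(f)$ extends linearly
(Proposition \ref{prop:linear}). All that remains is to express $N_u(f)$ through the
metric, which takes one formula for $L^p(\mu)$ and one for $C(X)$. Thus the entire proof
of the extension theorem consists of Section \ref{ss:local} together with
Lemma \ref{lem:Lp} or Lemma \ref{lem:CX}, and it is the same for all measures.

Several ingredients are not new. Lemma \ref{lem:Lp} combines the disjointness test and
the distance computation of \cite[\S3]{LNW}, where the latter serves to compare $\Phi$
with the candidate; we include its proof. The open balls of radius one in
Lemma \ref{lem:CX} are also basic in \cite[\S4]{LNW} and \cite{ELM}, where they serve to
locate peak sets; the value $f(x)$ is then recovered there from the distance to the
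functions peaking at $x$. The minimum in the proof of that lemma is the usual way of
intersecting balls for a supremum norm, familiar from hyperconvexity \cite{AP}.
Describing an order by norm inequalities is a known technique for preserver problems
(see, e.g., \cite[Lemma 2.6]{DLMW}). Finally, the passage from a linear isometry to its
concrete form follows the classical lines of Lamperti \cite{Lamperti} and of the
Banach--Stone theorem. Our contribution is the direct route to linearity in
Section \ref{ss:local}, and the formula of Lemma \ref{lem:CX}, which lets $C(X)$ take
the same route.

Section \ref{s:2} contains the linearity criterion and the terminology needed for the
Lamperti form. Finite $p$ is treated in Section \ref{s:3}, and $C(X)$ and
$L^\infty(\mu)$ in Section \ref{s:4}.

\section{Notations and preliminaries}\label{s:2}

Scalars may be real or complex. An order isomorphism between function spaces is a linear
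bijection carrying one positive cone onto the other; it preserves all existing suprema
and infima. We write $\supp f:=\{f\neq0\}$, with no closure taken, and $\one_A$ for the
indicator function of a set $A$. Relations between measurable functions are understood
almost everywhere.

\subsection{Local norms and linearity}\label{ss:local}

In this subsection, each of $\CE$ and $\CF$ is either a space $L^p(\mu)$ with
$p\in[1,\infty)$, or a space $C_0(X)$ with $X$ locally compact Hausdorff (for instance,
$C(X)$ with $X$ compact). Accordingly, $\|\cdot\|$ is the $L^p$-norm or the supremum norm.
Put
$$N_u(f):=\|f\,\one_{\supp u}\| \qquad (f\in\CE_+;\ u\in\CE_+^\s).$$

\begin{lem}\label{lem:order}
For $f,g,h\in\CE_+$, one has $h\leq f+g$ if and only if
$$N_u(h)\leq N_u(f)+N_u(g)\qquad (u\in\CE_+^\s).$$
\end{lem}

\begin{proof}
Necessity is the triangle inequality. Suppose that $h\leq f+g$ fails. The set
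$\{h>f+g\}$ is the union of the countably many sets
$$A=\{f<a,\ g<b,\ h>a+b\}\qquad (a,b\text{ positive rationals}),$$
so we may fix one which has positive measure (respectively, is non-empty). It is the
support of $v:=(\min\{a-f,\ b-g,\ h-a-b\})^+$, and $v\in\CE_+$ because $0\leq v\leq h$.
Moreover, $0<\|\one_A\|<\infty$ because $(a+b)\one_A\leq h$. With $u:=v/\|v\|$, we get
\[N_u(f)+N_u(g)\leq (a+b)\|\one_A\|<N_u(h).\qedhere\]
\end{proof}

\begin{prop}\label{prop:linear}
Let $\Phi:\CE_+^\s\to\CF_+^\s$ be a bijection such that
\begin{equation}\label{eqt:local}
N_{\Phi(u)}(\Phi(f))=N_u(f)\qquad (f,u\in\CE_+^\s).
\end{equation}
Then $\Phi$ has a unique linear extension $T:\CE\to\CF$. It is an isometric order
isomorphism, and $|Tf|=T|f|$ for all $f\in\CE$.
\end{prop}

\begin{proof}
Set $T(tf):=t\Phi(f)$ for $t\geq0$ and $f\in\CE_+^\s$. This is a positively homogeneous,
norm preserving bijection of $\CE_+$ onto $\CF_+$, and $N_{\Phi(u)}(Tf)=N_u(f)$ for all
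$f\in\CE_+$ and $u\in\CE_+^\s$. As $\Phi$ is onto, Lemma \ref{lem:order}, applied in both
spaces, gives
$$h\leq f+g\quad\Longleftrightarrow\quad Th\leq Tf+Tg\qquad (f,g,h\in\CE_+).$$
Using this for the pairs $(f+g,0)$ and $(f,g)$, we see that $T(f+g)$ and $Tf+Tg$ have
the same lower bounds in $\CF_+$. Therefore
$$T(f+g)=Tf+Tg\qquad (f,g\in\CE_+).$$

Consequently, $T(f-g):=Tf-Tg$ is well defined and real linear, and we complexify it if
the scalars are complex. The inverse map $\CF_+\to\CE_+$ extends in the same way, so $T$
is an order isomorphism. Since $|f|$ is the least upper bound of
$\{\operatorname{Re}(\lambda f):|\lambda|=1\}$, we have $|Tf|=T|f|$, and hence
$\|Tf\|=\|T|f|\|=\|f\|$. Uniqueness holds because $\CE_+^\s$ spans $\CE$.
\end{proof}

\subsection{Some terminology from measure theory}\label{ss:measure}

This subsection is needed only for the concrete form of $\Phi$. The notation is that of
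\cite{LNW}. For a measure space $(\Omega,\KA,\mu)$, let $\KA^\f$ consist of the sets of
finite measure, let $\KA^\sigma$ consist of their countable unions, and let $\KA^\scs$ be
the $\sigma$-algebra they generate. The symbols $\preceq$ and $\equiv$ stand for
inclusion and equality up to null sets. The space is \emph{semi-finite} if every non-null
measurable set contains a non-null member of $\KA^\f$. It is \emph{localizable} if,
moreover, every family in $\KA$ has a least upper bound for $\preceq$.

Let $(\Gamma,\KB,\nu)$ be a second measure space. A map $\Lambda:\KA^\sigma\to\KB^\sigma$,
or $\Lambda:\KA\to\KB$, is a \emph{regular set isomorphism} if it is onto up to null sets
and
$$A\preceq A'\quad\Longleftrightarrow\quad\Lambda(A)\preceq\Lambda(A').$$
Up to null sets, such a map preserves the empty set, intersections, differences and
countable unions, as these are all determined by $\preceq$. So the definition agrees with
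the one in \cite{LNW}. The map $\Lambda$ transports $\mu$ to $\KB^\sigma$ by the rule
$\mu^\Lambda(B):=\mu(A)$ when $B\equiv\Lambda(A)$. It also transports functions. Here and
below, $q$ runs over the positive rationals. For a positive function $g$ whose support
lies in the domain of $\Lambda$, we have
\begin{equation}\label{eqt:hat}
g=\sup_q\, q\one_{\{g>q\}},\qquad\text{and we put}\qquad
\widehat\Lambda(g):=\sup_q\, q\one_{\Lambda(\{g>q\})}.
\end{equation}
Countable suprema in $L^p$-spaces are computed pointwise. Hence \eqref{eqt:hat} describes
the order isomorphism with $\one_A\mapsto\one_{\Lambda(A)}$ that is denoted by
$\widehat\Lambda$ in \cite{LNW}.

We will use the following standard fact (\cite[213N]{Fremlin}).

\begin{lem}\label{lem:glue}
Let $(\Gamma,\KB,\nu)$ be localizable, and let $k_i:B_i\to[0,\infty)$ be measurable
functions on sets $B_i\in\KB$, with $k_i=k_j$ a.e.\ on $B_i\cap B_j$ for all $i,j$.
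Then some measurable $k:\Gamma\to[0,\infty)$ satisfies $k=k_i$ a.e.\ on $B_i$ for every $i$.
\end{lem}

\begin{proof}
Let $G_q$ be a least upper bound of the sets $\{k_j>q\}$. For each $i$, the set
$\{k_i>q\}\cup(\Gamma\setminus B_i)$ is an upper bound of these sets, so
$G_q\cap B_i\equiv\{k_i>q\}$. Take $k:=\sup_q q\one_{G_q}$, with the value $\infty$
replaced by $0$.
\end{proof}

\section{The case of $L^p(\mu)$ with $p$ finite}\label{s:3}

Throughout this section, $p\in[1,\infty)$.

\begin{lem}\label{lem:Lp}
Let $f,u\in L^p(\mu)_+^\s$ and $t:=(1-N_u(f)^p)^{1/p}$. With the convention
$\inf\emptyset=2$,
$$\inf\big\{\|f-g\|^p : g\in L^p(\mu)_+^\s;\ \|g-u\|^p=2\big\}=1-t^p+(1-t)^p.$$
\end{lem}

\begin{proof}
For $a,b\geq0$ we have $|a-b|^p\leq a^p+b^p$, with equality exactly when $ab=0$.
So the functions $g$ admitted in the infimum are those members of $L^p(\mu)_+^\s$ which
vanish on $\supp u$. The function $f_0:=f\one_{\{u=0\}}$ has norm $t$, and every such
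$g$ satisfies
$$\|f-g\|^p=1-t^p+\|f_0-g\|^p\geq 1-t^p+(1-t)^p.$$
If $t>0$, then $g=f_0/t$ gives equality. If $t=0$, then every such $g$ gives the value $2$,
so the infimum is $2$ whether or not one exists.
\end{proof}

\begin{thm}[Leung--Ng--Wong]\label{thm:Lp}
Consider any two measure spaces $(\Omega,\KA,\mu)$ and $(\Gamma,\KB,\nu)$, and a metric
preserving bijection $\Phi:L^p(\mu)_+^\s\to L^p(\nu)_+^\s$.

\noindent
(a) There is exactly one isometric order isomorphism $T:L^p(\mu)\to L^p(\nu)$
extending $\Phi$.

\noindent
(b) There are a regular set isomorphism $\Lambda:\KA^\sigma\to\KB^\sigma$ and
$\KB^\scs$-measurable functions $h^E:\Lambda(E)\to[0,\infty)$, for $E\in\KA^\sigma$,
such that $h^F=h^E$ a.e.\ on $\Lambda(E)$ whenever $E\preceq F$, and
$$\Phi(g)=\widehat\Lambda(g)\,h^E\qquad (g\in L^p(\mu)_+^\s;\ \supp g\preceq E).$$
Here $h^E$ is read as zero outside $\Lambda(E)$.

\noindent
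(c) Assume that $\nu$ is localizable. Then there is an a.e.\ unique measurable function
$d\mu^\Lambda/d\nu:\Gamma\to[0,\infty)$ whose $\nu$-integral over each $B\in\KB^\sigma$
is $\mu^\Lambda(B)$, and
$$\Phi(g)=\widehat\Lambda(g)\Big(\frac{d\mu^\Lambda}{d\nu}\Big)^{1/p}
\qquad (g\in L^p(\mu)_+^\s).$$
When $\mu$ is localizable as well, $\Lambda$ is the restriction of a regular set
isomorphism $\KA\to\KB$.
\end{thm}

\begin{proof}
(a) The infimum in Lemma \ref{lem:Lp} is defined by the metric of the positive unit sphere
alone, so it is the same for $(f,u)$ as for $(\Phi(f),\Phi(u))$. The function
$t\mapsto 1-t^p+(1-t)^p$ is strictly decreasing on $[0,1]$. Thus \eqref{eqt:local} holds,
and Proposition \ref{prop:linear} applies.

\smallskip\noindent
(b) The supports of the functions in $L^p(\mu)_+$ are precisely the members of
$\KA^\sigma$. For two such functions, $\supp f\preceq\supp g$ if and only if
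$f=\sup_n\min\{f,ng\}$. This condition is preserved by $T$ and by $T^{-1}$. Hence
$$\Lambda(\supp f)\equiv\supp Tf\qquad (f\in L^p(\mu)_+)$$
defines a regular set isomorphism $\Lambda:\KA^\sigma\to\KB^\sigma$.

Write $E\in\KA^\sigma$ as $\bigcup_n E_n$ with $E_n\in\KA^\f$, and let
$h^E:=\sup_n T\one_{E_n}$, taken pointwise. Let $A\in\KA^\f$. In the sum
$T\one_{E_n}=T\one_{E_n\cap A}+T\one_{E_n\setminus A}$, the first term vanishes outside
$\Lambda(A)$ and the second vanishes on $\Lambda(A)$. So
$T\one_{E_n\cap A}=\one_{\Lambda(A)}T\one_{E_n}$. Taking suprema over $n$, we obtain
\begin{equation}\label{eqt:weight}
T\one_A=\one_{\Lambda(A)}\,h^E\qquad (A\in\KA^\f;\ A\preceq E).
\end{equation}
In particular, if $E\preceq F$, then $h^F=T\one_{E_n}=h^E$ on each $\Lambda(E_n)$.
Since $\Lambda(E)\equiv\bigcup_n\Lambda(E_n)$, this gives the asserted compatibility.
It also shows that $h^E$ is finite after a change on a null set. As all measurable subsets
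of $\Lambda(E)$ lie in $\KB^\sigma$, the function $h^E$ on $\Lambda(E)$ is
$\KB^\scs$-measurable. Finally, if $g\in L^p(\mu)_+$ and $\supp g\preceq E$, then
\eqref{eqt:hat} and \eqref{eqt:weight} give
$$Tg=\sup_q\, q\,T\one_{\{g>q\}}=\widehat\Lambda(g)\,h^E.$$

\smallskip\noindent
(c) On $\Lambda(E)\cap\Lambda(F)$, both $h^E$ and $h^F$ equal $h^{E\cup F}$.
By Lemma \ref{lem:glue}, a single measurable function $h:\Gamma\to[0,\infty)$ equals $h^E$
on every $\Lambda(E)$. Then $\Phi(g)=\widehat\Lambda(g)h$ for all $g$, and by
\eqref{eqt:weight},
$$\int_{\Lambda(A)}h^p\,d\nu=\|T\one_A\|^p=\mu(A)\qquad (A\in\KA^\f).$$
By monotone convergence, $\int_B h^p\,d\nu=\mu^\Lambda(B)$ for all $B\in\KB^\sigma$.
Any other density has the same finite integrals as $h^p$ over the measurable subsets of
$\Lambda(A)$, for $A\in\KA^\f$. So it equals $h^p$ a.e.\ on each such $\Lambda(A)$, hence
on each member of $\KB^\sigma$, hence on $\Gamma$ by semi-finiteness.
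Thus $d\mu^\Lambda/d\nu$ exists, is unique, and equals $h^p$.

Now let $\mu$ be localizable too. Given $E\in\KA$, the functions
$\one_{\Lambda(E\cap A)}$ on the sets $\Lambda(A)$, for $A\in\KA^\sigma$, agree on overlaps
because $\Lambda$ preserves intersections. Lemma \ref{lem:glue} therefore yields a set
$\Lambda'(E)\in\KB$ with
$$\Lambda'(E)\cap\Lambda(A)\equiv\Lambda(E\cap A)\qquad (A\in\KA^\sigma).$$
For $E\in\KA^\sigma$ we may take $\Lambda'(E)=\Lambda(E)$. In a semi-finite space,
$\preceq$ can be tested on intersections with $\sigma$-finite sets. So $E\preceq F$ if and
only if $\Lambda'(E)\preceq\Lambda'(F)$. Given $B\in\KB$, the same construction with the two
spaces interchanged yields $E\in\KA$ with $\Lambda(E\cap A)\equiv B\cap\Lambda(A)$ for all
$A\in\KA^\sigma$, whence $\Lambda'(E)\equiv B$. Thus $\Lambda'$ is a regular set isomorphism.
\end{proof}

\section{The cases of $C(X)$ and $L^\infty(\mu)$}\label{s:4}

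In this section, $X$ and $Y$ are compact Hausdorff spaces. Here
$N_u(f)=\sup\{f(x):u(x)>0\}$.

\begin{lem}\label{lem:CX}
For $f,u\in C(X)_+^\s$, one has
$$\inf\big\{\|f-g\| : g\in C(X)_+^\s;\ \|g-u\|<1\big\}=1-N_u(f).$$
\end{lem}

\begin{proof}
Any $g$ admitted in the infimum takes the value $1$ at some point $x$, and $u(x)>0$
because $\|g-u\|<1$. Hence $\|f-g\|\geq 1-f(x)\geq 1-N_u(f)$.

Conversely, $g=u$ shows that the infimum is at most $1$. So it is enough to bound it by any
given $t$ with $1-N_u(f)<t<1$. Choose $x$ with $u(x)>0$ and $f(x)>1-t$, and put
$$s:=\max\{1-t,\ 1-u(x)\}<1,\qquad g:=\min\{1,\ f+t,\ u+s\}.$$
Then $0\leq g\leq1$ and $g(x)=1$, so $g\in C(X)_+^\s$. Since $|f-u|\leq1\leq s+t$, each
entry of the minimum dominates both $f-t$ and $u-s$. Therefore $\|g-f\|\leq t$ and
$\|g-u\|\leq s<1$.
\end{proof}

\begin{thm}[Leung--Ng--Wong]\label{thm:CX}
Every metric preserving bijection $\Phi:C(X)_+^\s\to C(Y)_+^\s$ has the form
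$\Phi(f)=f\circ\tau$ for a homeomorphism $\tau:Y\to X$. In particular, it has a unique
linear extension, and this is a $^*$-isomorphism of $C(X)$ onto $C(Y)$.
\end{thm}

\begin{proof}
Lemma \ref{lem:CX} gives \eqref{eqt:local}, so $\Phi$ has the extension $T$ of
Proposition \ref{prop:linear}. The rest is the classical argument for lattice isomorphisms.
We have $T1=1$, as $1$ is the largest element of the positive unit sphere. Fix $y\in Y$.
The functions $f$ with $Tf(y)=0$ have a common zero $\tau(y)$. Otherwise, by compactness
and scaling, finitely many of them would satisfy $\sum_i|f_i|\geq1$, and then
$0=\sum_i|Tf_i(y)|=T\big(\sum_i|f_i|\big)(y)\geq1$. Applying this to $f-Tf(y)1$, we get
$$Tf(y)=f(\tau(y))\qquad (f\in C(X);\ y\in Y).$$
Since $f\circ\tau$ is continuous for every $f\in C(X)$, so is $\tau$. The same reasoning for
$T^{-1}$ gives a continuous map $X\to Y$, which is inverse to $\tau$ because continuous
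functions separate points.
\end{proof}

\begin{thm}[Leung--Ng--Wong]\label{thm:Linfty}
For any two measure spaces $(\Omega,\KA,\mu)$ and $(\Gamma,\KB,\nu)$, every metric
preserving bijection $\Phi:L^\infty(\mu)_+^\s\to L^\infty(\nu)_+^\s$ is the restriction of a
unique $^*$-isomorphism (in particular, an isometric order isomorphism)
$T:L^\infty(\mu)\to L^\infty(\nu)$. Moreover, some regular set isomorphism
$\Lambda:\KA\to\KB$ satisfies $\Phi(g)=\widehat\Lambda(g)$ for all $g\in L^\infty(\mu)_+^\s$.
\end{thm}

\begin{proof}
The positive unit spheres do not depend on the scalar field, so we may take it to be complex.
The Gelfand transform identifies the two algebras, with their norms and orders, with some
$C(X)$ and $C(Y)$, and Theorem \ref{thm:CX} gives $T$. It maps the projections of
$L^\infty(\mu)$ onto those of $L^\infty(\nu)$, preserving their order in both directions.
Hence $T\one_A=\one_{\Lambda(A)}$ defines a regular set isomorphism. Since $T$ preserves
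suprema, \eqref{eqt:hat} gives $Tg=\widehat\Lambda(g)$ for $g\geq0$.
\end{proof}

\begin{rem}
The extension theorem of \cite{ELM} for $C_0(X)$, with $X$ locally compact, needs only one
change. In the proof of Lemma \ref{lem:CX}, add $(f+u)/u(x)$ as a fourth entry of the minimum.
This function dominates $f$ and $u$, is at least $1$ at $x$, and makes $g$ vanish at infinity.
So the lemma holds in $C_0(X)$, and Proposition \ref{prop:linear} extends every metric
preserving bijection $C_0(X)_+^\s\to C_0(Y)_+^\s$ to an isometric order isomorphism.
\end{rem}

\end{document}
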